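\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thrm1}{Theorem 1}
\newtheorem*{thrm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\inv}{^{-1}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\lens}[1]{\Vert#1\Vert_\sigma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Making a braid sigma-definite costs a factor $n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A braid word is $\s$-definite if its generator of largest index occurs with one sign only. Fromentin proved that an $n$-strand braid always has a $\s$-definite representative that is longer than a geodesic by a factor $O(n^2)$ at most, whereas the known examples only require a factor linear in~$n$. We determine the optimal factor up to an additive constant: it lies between $n/2-1$ and $n/2+3$. The proof of the upper bound is elementary and uses no normal form. The lower bound comes from the action of braids on the arcs of a punctured disk.
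\end{abstract}

\maketitle

Call a word in the Artin generators $\s_i^{\pm1}$ \emph{$\s$-definite} if it is empty, or if all its letters of largest index have the same sign. Dehornoy~\cite{D1} proved that every braid is represented by such a word, and his ordering of the braid group~$B_n$ rests on this fact. Let $\lens\beta$ be the length of a shortest word representing~$\beta$. Let $C_n$ be the least constant such that every $\beta$ in~$B_n$ has a $\s$-definite representative of length at most $C_n\lens\beta$. Our main result is the following upper bound for~$C_n$.

\begin{thrm1}
Every braid $\beta$ of $B_n$ is represented by a $\s$-definite word of length at most $(n/2+3)\,\lens\beta$.
\end{thrm1}

For a long time it was not known whether $C_n$ is finite. Handle reduction~\cite{D2}, curve diagrams~\cite{FGRRW} and relaxation methods~\cite{Br,DW,W} all produce $\s$-definite words, but with exponential length bounds. Fromentin~\cite{F} settled the question by proving $C_n\le6(n-1)^2$. Fromentin and Paris~\cite{FP} then obtained $C_n\le n^2-n-1$, which is the best earlier bound we know of. Both proofs write the braid as a fraction in a Garside monoid, and this step already costs a factor of order~$n^2$. In the other direction, one has $C_2=C_3=1$ by~\cite{FGRRW}, and \cite[Chapter~XVI]{DDRW} gives a word of length $4(n-2)$ with no $\s$-definite equivalent shorter than $n^2-n-2$. This yields $C_n\ge(n+1)/4$.

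Theorem~1 therefore has the right order of growth. We show that its leading coefficient is right too.

\begin{thrm2}
For $n\ge3$ and $j\ge1$, there is a braid $\beta_j$ in~$B_n$ that satisfies $\lens{\beta_j}\le4(n-1)j+n(n+1)$ and whose $\s$-definite representatives all have length at least $\binom{n-1}2\big(4j-3n(n+1)\big)$.
\end{thrm2}

Letting $j$ tend to infinity, we obtain from the two theorems
\[
\frac n2-1\ \le\ C_n\ \le\ \frac n2+3 .
\]
We also find that, independently of the number of strands, a braid of length~$\ell$ has a $\s$-definite representative of length $O(\ell^2)$. The exponent is optimal, and the earlier bounds give~$O(\ell^3)$.

Theorem~1 is proved as follows. We regard a braid word as a sequence of jumps, in each of which one strand passes over some of its neighbours, and we record which strand jumps at each step. A local rerouting, which adds nothing to this record, removes certain patterns called hairpins. Once there is no hairpin, we look at the braid from the side, lifting each strand when its turn to jump comes. This can be done so that the highest strand always hands over to a strand on its right, or always to a strand on its left, which is what $\s$-definiteness asks for. In the side view, two strands cross at most as often as they alternate in the record. Finally, a preliminary reordering of commuting letters brings the number of alternations down to about $n/2$ per letter. For Theorem~2, we conjugate a suitable braid by a large twist. The twist is short modulo the centre of~$B_n$, but a $\s$-definite word is forced to perform it in full.

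Several ingredients have antecedents. Jumps are among the semicircular moves of Wiest~\cite{W}, and words in jumps are essentially the rectangular diagrams of Cromwell and Dynnikov~\cite{Cr,Dy}. Our rerouting is akin to their exchange moves and to the coarse form of handle reduction~\cite{D2,DDRW}. It is an algebraic version of Hatcher's surgery of arcs~\cite{H}. The lifting rule is a variant of the move-to-front rule for lists, and counting its cost pair by pair is an idea of Bentley and McGeoch~\cite{BM}. The ordering of arcs used for Theorem~2 comes from~\cite{FGRRW,SW}.

Section~\ref{S:Jumps} introduces jumps and the alternation number. Hairpins are removed in Section~\ref{S:Hairpins}, and the side view is constructed in Section~\ref{S:Relays}. Section~\ref{S:Clusters} bounds the alternation number. Section~\ref{S:Arcs}, which is independent of Sections~\ref{S:Hairpins} to~\ref{S:Clusters}, prepares the lower bound. The two theorems are proved in Section~\ref{S:Main}.

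\section{Jumps}\label{S:Jumps}

We first introduce the alphabet we shall work with, and the quantity that will control lengths.

\subsection{Conventions}

A word in the letters $\s_i^{\pm1}$ is called a \emph{$\s$-word}. We write $w\equiv w'$ when two words represent the same braid. In a braid diagram the positions are numbered $1,\dots,n$ from left to right, and each strand is named after its initial position.

The automorphism $\s_i\mapsto\s_{n-i}$ preserves lengths and exchanges the largest and the smallest index. So it is enough to prove the theorems with the definition modified accordingly: \emph{from now on, $\s$-definite refers to the letters of smallest index}.

A $\s$-word is \emph{$\s_1$-consistent} if it does not contain both $\s_1$ and~$\s_1\inv$. It is \emph{$\s_1$-positive} if it contains $\s_1$ and not $\s_1\inv$, and \emph{$\s_1$-negative} if it contains $\s_1\inv$ and not~$\s_1$. The subgroup generated by $\s_2,\dots,\s_{n-1}$ is denoted by~$H$.

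\subsection{$J$-words}

\begin{defi}
For $1\le i,k\le n$, the \emph{jump} with \emph{source}~$i$ and \emph{target}~$k$ is
\[
J_{i,k}=\begin{cases}
\s_{i-1}\s_{i-2}\cdots\s_k&\text{for $k<i$ (a \emph{leftward} jump),}\\
\s_i\inv\s_{i+1}\inv\cdots\s_{k-1}\inv&\text{for $k>i$ (a \emph{rightward} jump),}\\
1&\text{for $k=i$.}
\end{cases}
\]
Its \emph{span} is the set of positions between $i$ and~$k$, both included. A \emph{$J$-word} is a word in the letters $J_{i,k}$ with $i\ne k$. The \emph{jumper} of an occurrence of $J_{i,k}$ is the strand that it takes from position~$i$ to position~$k$.
\end{defi}

As we have $\s_i=J_{i+1,i}$ and $\s_i\inv=J_{i,i+1}$, every $\s$-word is a $J$-word. Two adjacent letters with disjoint spans commute and involve disjoint sets of strands. When they are exchanged, each keeps its jumper and crosses the same strands as before.

\begin{lemm}\label{L:Reroute}
Let $u$ be a $J$-word in which no span contains~$h$, and let $e\in\{1,n\}$ be distinct from~$h$. Let $u^*$ be obtained from $u$ by translating one unit towards~$h$ all letters that lie on the same side of $h$ as~$e$. Then we have
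\begin{equation}\label{E:Reroute}
J_{i,h}\,u\,J_{h,k}\equiv J_{i,e}\,u^*\,J_{e,k},
\end{equation}
and corresponding letters on the two sides have the same jumper.
\end{lemm}

\begin{proof}
From $J_{i,k}\equiv J_{i,1}J_{k,1}\inv$ we get $J_{a,b}J_{b,c}\equiv J_{a,c}$ for all $a,b,c$. The braid relations give
\begin{align*}
\s_mJ_{h,n}&\equiv J_{h,n}\,\s_{m-1}, &\s_mJ_{h,1}&\equiv J_{h,1}\,\s_m &&\text{for $m\ge h+1$,}\\
\s_mJ_{h,n}&\equiv J_{h,n}\,\s_m, &\s_mJ_{h,1}&\equiv J_{h,1}\,\s_{m+1} &&\text{for $m\le h-2$.}
\end{align*}
Hence we have $uJ_{h,e}\equiv J_{h,e}u^*$, and \eqref{E:Reroute} follows from $J_{h,k}\equiv J_{h,e}J_{e,k}$. The translation applied to the letters of~$u$ is the one that $J_{h,e}$ applies to the strands, and $u^*$ does not involve position~$e$. So the jumpers are unchanged.
\end{proof}

\subsection{The alternation number}

\begin{defi}\label{D:Alt}
Let $w=x_1\cdots x_\ell$ be a $J$-word and let $s,s'$ be distinct strands. Let $z_0$ be the one of $s,s'$ that is on the left at the beginning of the diagram, and $z_{\ell+1}$ the one that is on the left at the end. For each $t$ such that the jumper of~$x_t$ is $s$ or~$s'$, let $z_t$ be this jumper. Arrange the terms $z_t$ so defined by increasing~$t$, and let $\alt_{s,s'}(w)$ be the number of times two consecutive terms differ. The \emph{alternation number} $\alt(w)$ is the sum of $\alt_{s,s'}(w)$ over all unordered pairs $\{s,s'\}$.
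\end{defi}

We say that $w'$ is \emph{subordinate} to~$w$ if $w'\equiv w$ holds and the sequence of jumpers of~$w'$ is a subsequence of that of~$w$. The first and last terms in Definition~\ref{D:Alt} depend only on the braid, and deleting terms from a sequence cannot increase its number of changes. So we have
\begin{equation}\label{E:Sub}
\alt(w')\le\alt(w)\quad\text{whenever $w'$ is subordinate to $w$.}
\end{equation}

\section{Hairpins}\label{S:Hairpins}

We now use Lemma~\ref{L:Reroute} to simplify $J$-words. The places where we apply it are found by reading the diagram backwards from position~$1$, switching to the jumper whenever a jump is met.

\begin{defi}
Let $w=x_1\cdots x_\ell$ be a $J$-word, with $x_t=J_{i_t,k_t}$. Put $h_\ell=1$. For $t=\ell,\dots,1$, declare $t$ \emph{active} if $h_t$ lies in the span of~$x_t$, and put
\[
h_{t-1}=\begin{cases}i_t&\text{if $t$ is active,}\\ h_t&\text{otherwise.}\end{cases}
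\]
A \emph{hairpin} is a pair $t<t'$ of consecutive active indices such that $k_t=i_{t'}$ holds and $x_t$, $x_{t'}$ have opposite directions. A $J$-word with no hairpin is called \emph{taut}.
\end{defi}

Let $(t,t')$ be a hairpin and put $h=k_t=i_{t'}$. No letter between $x_t$ and $x_{t'}$ has $h$ in its span, and $i_t$ and $k_{t'}$ lie on the same side of~$h$. Let $e\in\{1,n\}$ be the extreme position on that side. To \emph{flip} the hairpin means to apply \eqref{E:Reroute} to $x_t\cdots x_{t'}$ and to delete any letter $J_{e,e}$ that appears. The result is subordinate to~$w$.

\begin{exam}
For $n=4$, the word $\s_1\s_2\s_3\inv\s_2\s_1\inv$ is $J_{2,1}J_{3,2}J_{3,4}J_{3,2}J_{1,2}$. Its active indices are $1$ and~$5$, and they form a hairpin. Flipping it gives $J_{2,4}J_{2,1}J_{2,3}J_{2,1}J_{4,2}$. The active indices are now $1,2,3,4$, and the word is taut.
\end{exam}

\begin{prop}\label{P:Taut}
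For every $J$-word $w$, some taut word is subordinate to~$w$.
\end{prop}

\begin{proof}
Define the weight of a $J$-word as the sum of $2^t$ over its active indices~$t$. Among the shortest words subordinate to~$w$, choose one of least weight, say~$w'$. Assume that $w'$ has a hairpin. Let $(t,t')$ be the last one, let $h$ and $e$ be as above, put $k=k_{t'}$, and let $w''$ be obtained by flipping $(t,t')$.

By minimality, $w''$ is as long as~$w'$. So $k$ lies strictly between $h$ and~$e$. The letters after the $t'$th one are unchanged, hence so are $h_{t'}$ and the active indices larger than~$t'$. Now $h_{t'}$ lies in the span of~$J_{h,k}$, and the $t'$th letter of~$w''$ is~$J_{e,k}$. If we had $h_{t'}\ne k$, the index $t'$ would be inactive in~$w''$, and $w''$ would have a smaller weight than~$w'$.

Thus we have $h_{t'}=k\ne1$. So there is a next active index~$t''$, and $i_{t''}=k$ holds. Since $(t',t'')$ is not a hairpin of~$w'$, the letter $x_{t''}$ is directed towards~$e$. Then $(t',t'')$ is a hairpin of~$w''$, and flipping it replaces $J_{e,k}$ by~$J_{e,e}$. This gives a word subordinate to~$w$ and shorter than~$w'$, a contradiction.
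\end{proof}

\section{Relays}\label{S:Relays}

A taut word need not be $\s_1$-consistent. In this section we convert it into a $\s_1$-consistent word whose length is at most its alternation number.

\subsection{Cutting a taut word into blocks}

Let $w=x_1\cdots x_\ell$ be taut. We add two formal letters $x_0=x_{\ell+1}=J_{1,1}$. Their source and target are~$1$, and the jumper of each is the strand that is in position~$1$ at that moment.

\begin{lemm}\label{L:Relay}
There are indices $0=t_0<t_1<\dots<t_r=\ell+1$ such that, for each $a<r$, the factor strictly between $x_{t_a}$ and $x_{t_{a+1}}$ can be transformed, by exchanging adjacent letters with disjoint spans, into a product $u'_a\,u''_{a+1}$, and the following hold:

$(i)$ no span in $u'_a$ contains $k_{t_a}$, and no span in $u''_{a+1}$ contains $i_{t_{a+1}}$;

$(ii)$ either we have $k_{t_a}\le i_{t_{a+1}}$ for all $a<r$, or we have $k_{t_a}\ge i_{t_{a+1}}$ for all $a<r$.
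\end{lemm}

\begin{proof}
\textbf{Case 1:} there is no active index, or the first active letter has source larger than~$1$. We take for $t_1,\dots,t_{r-1}$ the active indices of leftward letters. Fix~$a$ and write $t=t_a$, $t'=t_{a+1}$, $p=k_t$ and $q=i_{t'}$. We have $h_{t'-1}=q$. We also have $p\le h_t$: for $t=0$ this is because $p=1$, and otherwise because $p$ is the least element of the span of~$x_t$. The active letters strictly between $x_t$ and $x_{t'}$ are rightward, so the source of each is the least element of its span. We deduce
\[
p\le h_t\le h_{t+1}\le\dots\le h_{t'-1}=q,
\]
which gives $(ii)$.

If no index strictly between $t$ and $t'$ is active, we let $u'_a$ be empty and $u''_{a+1}$ be the whole factor. Otherwise $h_t$ is the source of the first active letter of the factor, and we have $p<h_t$. Indeed, for $t=0$ this is the assumption of Case~1, and for $t>0$ equality would give a hairpin.

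Let $u''_{a+1}$ consist of the letters $x_\tau$ of the factor whose span lies strictly to the left of~$h_\tau$, and $u'_a$ of the other ones, both in their original order. The spans in $u''_{a+1}$ lie strictly to the left of~$q$. For $x_{\tau'}$ in~$u'_a$, whether active or not, every element of the span is at least $h_{\tau'-1}$, hence larger than~$p$. This gives~$(i)$. If $x_\tau$ is in $u''_{a+1}$ and $x_{\tau'}$ is in $u'_a$ with $\tau<\tau'$, then $h_\tau\le h_{\tau'-1}$ shows that their spans are disjoint. So the required exchanges are possible.

\textbf{Case 2:} the first active letter has source~$1$. We take for $t_1,\dots,t_{r-1}$ the active indices of rightward letters. Then $t_1$ is the first active index. So, for $a=0$, we have $p=q=1$, and we let $u''_1$ be the whole factor. For $a\ge1$, the argument of Case~1 applies with left and right exchanged and all inequalities between positions reversed.
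\end{proof}

Let $u''_0$ and $u'_r$ be empty, and define the \emph{blocks} $v_a=u''_a\,x_{t_a}\,u'_a$. We have $w\equiv v_0v_1\cdots v_r$. The jumper of~$x_{t_a}$ is called the \emph{leader} of~$v_a$. By~$(i)$, it is involved in no other letter of its block. By~$(ii)$, either every new leader takes over on the right of the previous one, or every new leader takes over on its left.

\subsection{Lists}

A \emph{list} is a linear ordering of the strands, that is, an assignment of the ranks $1,\dots,n$ to them. One may think of the rank as the position in the side view.

Recall that each permutation is realized by a unique positive braid in which any two strands cross at most once~\cite[Chapter~9]{E}. Such a braid is called simple. For a braid~$\gamma$ and a list~$\Lambda$, let $P(\gamma,\Lambda)$ be the simple braid that takes each strand from its position at the end of~$\gamma$ to its rank in~$\Lambda$. We put
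\[
S(\gamma,\Lambda)=\gamma\,P(\gamma,\Lambda).
\]

\begin{lemm}\label{L:List}
$(i)$ Let $\Lambda'$ be obtained from $\Lambda$ by exchanging the strand $s$ of rank~$m$ and the strand $s'$ of rank~$m+1$. Then we have $S(\gamma,\Lambda')=S(\gamma,\Lambda)\,\s_m^{\pm1}$, with exponent $+1$ exactly when $s'$ is on the right of~$s$ at the end of~$\gamma$.

$(ii)$ Let $x$ be a jump performed after~$\gamma$. If its jumper precedes in~$\Lambda$ all strands that it crosses, then we have $S(\gamma x,\Lambda)=S(\gamma,\Lambda)$.
\end{lemm}

\begin{proof}
$(i)$ If $s'$ is on the right of~$s$, these strands do not cross in $P(\gamma,\Lambda)$. So $P(\gamma,\Lambda)\s_m$ is simple, and it equals $P(\gamma,\Lambda')$. In the other case, exchange the roles of $\Lambda$ and~$\Lambda'$.

$(ii)$ It suffices to treat one crossing. For $x=\s_m$, the jumper is on the left after the crossing and has the smaller rank. So the two strands do not cross in $P(\gamma x,\Lambda)$, and we get $P(\gamma,\Lambda)=\s_mP(\gamma x,\Lambda)$. For $x=\s_m\inv$, the jumper is on the left before the crossing, and we get $P(\gamma x,\Lambda)=\s_mP(\gamma,\Lambda)$ in the same way.
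\end{proof}

\subsection{The side view}

\begin{prop}\label{P:Side}
Every $J$-word $w$ is equivalent to a $\s_1$-consistent $\s$-word of length at most $\alt(w)$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:Taut} and~\eqref{E:Sub}, we may assume that $w=x_1\cdots x_\ell$ is taut. We read the rearranged word $v_0\cdots v_r$, in which each letter keeps its original index.

To each letter $x_\tau$ we attach a list~$\Lambda_\tau$. Define the \emph{date} of a strand~$s$ at~$x_\tau$ to be the largest index of a letter with jumper~$s$ among the letters read so far, $x_\tau$ included, and to be $-s$ if there is no such letter. The list $\Lambda_\tau$ starts with the leader of the block containing~$x_\tau$, and continues with the other strands by decreasing date. Thus $\Lambda_0$ is $(1,\dots,n)$. We also let $\Lambda_\infty$ list the strands by final position. It starts with the leader of~$v_r$.

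We adopt the list $\Lambda_\tau$ just before reading~$x_\tau$, and $\Lambda_\infty$ at the end. To pass from one list to the next, we bring the new first strand to rank~$1$ by adjacent exchanges, and then sort the other strands by adjacent exchanges. In this way two strands are exchanged once if the two lists order them differently, and never otherwise. For each exchange we write down the letter given by Lemma~\ref{L:List}$(i)$. Let $W$ be the resulting $\s$-word.

\smallskip
\emph{The word $W$ is equivalent to $w$.} We check that the jumper of~$x_\tau$ precedes in~$\Lambda_\tau$ every strand~$s$ that it crosses. This is clear if the jumper is the leader. Otherwise the leader is not involved in~$x_\tau$. Letters involving a common strand have not been exchanged, so the date of~$s$ is less than~$\tau$, which is the date of the jumper.

Now let $\gamma$ be the prefix read so far and $\Lambda$ the current list. By Lemma~\ref{L:List}, the part of~$W$ already written represents $S(\gamma,\Lambda)$ at every moment. At the end $P(\gamma,\Lambda_\infty)$ is trivial, whence $W\equiv w$.

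\smallskip
\emph{The word $W$ is $\s_1$-consistent.} A letter $\s_1^{\pm1}$ is written only between two blocks $v_a$ and $v_{a+1}$ with different leaders, when these leaders are exchanged. They are then in positions $k_{t_a}$ and $i_{t_{a+1}}$. By Lemmas~\ref{L:Relay}$(ii)$ and~\ref{L:List}$(i)$, the sign is always the same.

\smallskip
\emph{The word $W$ has length at most $\alt(w)$.} Fix two strands $s,s'$ and use the notation $z_t$ of Definition~\ref{D:Alt}. Let $\mu(\tau)$ be the maximum of~$0$ and the dates of $s$ and $s'$ at~$x_\tau$. For $x_\tau$ in~$v_a$, put
\[
\omega(\tau)=\begin{cases}t_a&\text{if the leader of $v_a$ is $s$ or $s'$,}\\ \mu(\tau)&\text{otherwise,}\end{cases}
\]
and put $\omega(\infty)=\ell+1$. In all cases, the one of $s,s'$ that comes first in~$\Lambda_\tau$ is~$z_{\omega(\tau)}$.

The function $\mu$ does not decrease during the reading. If the leader of~$v_a$ is $s$ or~$s'$, we have $\mu\le t_a$ on the earlier blocks, whose letters have indices less than~$t_a$, and $\mu\ge t_a$ on the later blocks. As the $t_a$ increase, $\omega$ does not decrease during the reading either. Therefore the relative order of $s$ and $s'$ in the list changes at most $\alt_{s,s'}(w)$ times. Summing over all pairs gives the bound.
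\end{proof}

\begin{exam}
The word $\s_1\inv\s_2\s_1=J_{1,2}J_{3,2}J_{2,1}$ is taut, with active indices $2$ and~$3$. The blocks are $x_0$, $x_1x_2$, $x_3$, $x_4$, with leaders $1,3,3,3$. The list changes from $(1,2,3)$ to $(3,1,2)$ before~$x_1$, which contributes $\s_2\s_1$. It changes to $(3,2,1)$ at the end, which contributes~$\s_2\inv$. So we find $W=\s_2\s_1\s_2\inv$.
\end{exam}

\section{Clusters}\label{S:Clusters}

The alternation number of a $\s$-word depends on the order in which commuting letters are written. Here we choose this order so that the word passes from small indices to large ones as seldom as we need. In this section, the \emph{index} of the letter $\s_m^{\pm1}$ is~$m$, and a \emph{commutation} is an exchange of two adjacent letters whose indices differ by at least~$2$.

\subsection{Reordering a word}

\begin{defi}
A $\s$-word is \emph{trimmed} if, for every $m\ge1$, each letter of index $m+1$ lies between two letters of index~$m$.
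\end{defi}

\begin{lemm}\label{L:Trim}
Every $\s$-word can be transformed by commutations into $u\,w\,v$, where $w$ is trimmed and $u,v$ contain no letter of index~$1$.
\end{lemm}

\begin{proof}
Among the decompositions $uwv$ obtainable by commutations in which $u,v$ contain no letter of index~$1$, take one with $w$ shortest. Assume that some letter of index $m+1$ in~$w$ is preceded in~$w$ by no letter of index~$m$. Then the first letter of index larger than~$m$ in~$w$ is preceded in~$w$ only by letters of index less than~$m$. It can be moved into~$u$, a contradiction. The other end is symmetric.
\end{proof}

Let $w$ be trimmed. For each~$m$, number the letters of index~$m$ from left to right starting from~$1$, and call them \emph{odd} or \emph{even} accordingly. A letter of index $m+1$ lies between two consecutive letters of index~$m$. Exactly one of these is even, and we call it the \emph{parent} of the letter.

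\begin{defi}
The \emph{cluster} $K(y)$ of a letter $y$ of~$w$ is defined, by decreasing induction on the index, as
\[
K(y)=K(y_1)\cdots K(y_p)\ y\ K(y_{p+1})\cdots K(y_q),
\]
where $y_1,\dots,y_q$ are the letters with parent~$y$, in their order in~$w$, and $y_1,\dots,y_p$ are those that precede~$y$. We let $\widehat w$ be the product of the clusters of the letters of index~$1$, in their order in~$w$.
\end{defi}

By induction on~$m$, the letters of indices $m$ and $m+1$ appear in the same order in $w$ and in~$\widehat w$. Hence $\widehat w$ is obtained from $w$ by commutations.

Let $N_m$ be the number of letters of index~$m$. The clusters of the even letters of index~$m$ are called the \emph{$m$-clusters}. They are $\lfloor N_m/2\rfloor$ disjoint factors of~$\widehat w$. Together they contain all letters of index larger than~$m$, and no letter of index less than~$m$.

\subsection{Counting alternations}

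\begin{prop}\label{P:Alt}
If $w$ is a trimmed $n$-strand word of length~$\ell$, then we have $\alt(\widehat w)\le(n/2+3)\,\ell$.
\end{prop}

\begin{proof}
We first pass from pairs of strands to pairs of positions. For positions $c<c'$, a \emph{selector} chooses one of $c,c'$ at each level of the diagram of~$\widehat w$, subject to four rules:
\begin{itemize}
\item[--] it chooses $c$ at the beginning and at the end;
\item[--] during a crossing that involves exactly one of $c,c'$, it chooses that one;
\item[--] during a crossing that involves both, it follows the jumper;
\item[--] during any other crossing, it does not change.
\end{itemize}
Its \emph{cost} is the number of changes it makes outside the crossings.

Assume that a selector is given for each pair of positions, and let $s,s'$ be two strands. At each level, the selector of their current positions chooses one of them. By the rules, the chosen strand does not change during a crossing. It is the left one at both ends, and it is the jumper whenever $s$ or $s'$ jumps. So it changes at least $\alt_{s,s'}(\widehat w)$ times. Hence $\alt(\widehat w)$ is at most the total cost of the selectors. We now construct them.

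For $c'\ge c+3$, take any $m$ with $c+1\le m\le c'-2$. Choose $c'$ during the $m$-clusters and $c$ elsewhere. The letters involving~$c$ have index less than~$m$ and those involving~$c'$ have index larger than~$m$, so this is a selector. With the best~$m$, its cost is at most $\min(N_{c+1},\dots,N_{c'-2})$.

For $c'=c+2$, choose $c'$ during the $c$-clusters except at their letter of index~$c$, and choose $c$ elsewhere. The cost is at most $4\lfloor N_c/2\rfloor\le2N_c$.

For $c'=c+1$, start by choosing $c'$ during the $c$-clusters and $c$ elsewhere. This takes at most $N_c$ changes and satisfies all rules but the third. At a letter of index~$c$, the jumper is in the chosen position either just before or just after the crossing. So one more change outside the crossing enforces the third rule there. The cost is at most~$2N_c$.

Adding up, we obtain
\[
\alt(\widehat w)\le4\ell+\sum_{2\le p\le q\le n-2}\min(N_p,\dots,N_q).
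\]
For $d\ge1$, let $E_d$ be the set of all $m$ in $\{2,\dots,n-2\}$ that satisfy $N_m\ge d$. The last sum counts the pairs formed by an integer $d\ge1$ and a nonempty interval included in~$E_d$. A set with $k\le n-3$ elements includes at most $k(k+1)/2\le k(n-2)/2$ nonempty intervals. So the sum is at most $\frac{n-2}2\sum_d|E_d|\le\frac{n-2}2\,\ell$, and the result follows.
\end{proof}

\section{Forced arcs}\label{S:Arcs}

We turn to the lower bound, and assume $n\ge3$. Our aim is a braid all of whose $\s_1$-positive representatives bring every strand to position~$1$, in a prescribed way.

\subsection{The ordering of arcs}

Let $D$ be a disk with punctures $p_1,\dots,p_n$ placed from left to right on its horizontal diameter, and with a base point~$*$ at the top of its boundary. An \emph{arc} is an isotopy class of simple paths from~$*$ to a puncture. Let $\alpha_i$ be the straight arc to~$p_i$, and put $\alpha=\alpha_1$. The group~$B_n$ acts on arcs on the left, $\s_i$ being the clockwise half-twist of $p_i$ and~$p_{i+1}$. We have $\s_i\alpha_i=\alpha_{i+1}$.

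Fix a hyperbolic metric on~$D$ with geodesic boundary and with cusps at the punctures. We use the following standard facts; see \cite[Chapters~1 and~2]{FM} and~\cite{FGRRW,SW}.
\begin{itemize}
\item[--] Each arc has a unique geodesic representative, which is simple, and with which we identify it. Two geodesics bound no unpunctured bigon, even with a corner at~$*$.
\item[--] Two transverse simple paths from~$*$ to different punctures that bound no such bigon can be simultaneously isotoped to their geodesic representatives.
\item[--] Ordering the geodesic arcs from left to right as they leave~$*$ gives a linear order~$<$ that is invariant under~$B_n$. We have $\alpha_1<\dots<\alpha_n$.
\item[--] The stabilizer of $\alpha$ is~$H$.
\end{itemize}

Two arcs are \emph{disjoint} if they end at different punctures and meet only at~$*$. This relation is invariant under~$B_n$. A \emph{chain} is a nondecreasing finite sequence of arcs in which consecutive terms are equal or disjoint.

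For every braid~$\gamma$, the arcs $\gamma\alpha$ and $\gamma\s_1\alpha$ are disjoint, and the second one is larger. So, if $\gamma_0,\gamma_1,\dots$ are the prefixes of a $\s_1$-positive word, the arcs $\gamma_t\alpha$ form a chain. In particular, we have $\gamma\alpha>\alpha$ if $\gamma$ has a $\s_1$-positive representative, and $\gamma\alpha<\alpha$ if it has a $\s_1$-negative one.

\subsection{Arcs that cannot be skipped}

Put $\alpha^-=\s_2\s_1\inv\alpha$ and $\alpha^+=\s_1\alpha$.

\begin{lemm}\label{L:Skip}
Arcs $\xi,\eta$ that satisfy $\alpha^-\le\xi<\alpha<\eta\le\alpha^+$ are not disjoint.
\end{lemm}

\begin{proof}
We apply $\s_1$, which takes $\alpha^-$, $\alpha$, $\alpha^+$ to $\s_2\inv\alpha_2$, $\alpha_2$, $\s_1\alpha_2$. Say that arcs $\xi<\eta$ \emph{enclose}~$\alpha_2$ if initial segments of $\xi$ and~$\eta$ bound a bigon that has convex corners, has $p_2$ as its only puncture, and contains~$\alpha_2$. Such arcs are not disjoint. Note that a once-punctured disk with $*$ on its boundary contains exactly one isotopy class of simple paths from~$*$ to the puncture. If the disk is convex, it contains the geodesic of that class.

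The arc $\s_2\inv\alpha_2$ passes on the left of~$p_2$, then below it, and ends at~$p_3$. The arc $\s_1\alpha_2$ passes on the right of~$p_2$, then below it, and ends at~$p_1$. They cross once, and after the crossing both stay outside the punctured bigon they have formed. So they enclose~$\alpha_2$.

Assume that $\xi,\eta$ enclose $\alpha_2$, with bigon~$B$, and let $\xi'$ satisfy $\xi<\xi'<\alpha_2$. The arc $\xi'$ starts inside~$B$. It cannot stay there, since it is not~$\alpha_2$. Let $z$ be the first point after~$*$ where it meets the boundary of~$B$. The segment of~$\xi'$ from $*$ to~$z$ cuts $B$ into two convex disks, and the punctured one contains~$\alpha_2$. As $\xi'<\alpha_2$ holds, the disk that lies between $\xi$ and $\xi'$ at~$*$ is unpunctured. It is therefore not a bigon, so $z$ lies on the side of~$B$ formed by~$\eta$. Thus $\xi',\eta$ enclose~$\alpha_2$.

Symmetrically, $\eta$ can be replaced by any arc strictly between $\alpha_2$ and~$\eta$. Hence all pairs with $\s_2\inv\alpha_2\le\xi<\alpha_2<\eta\le\s_1\alpha_2$ enclose~$\alpha_2$.
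\end{proof}

Put $\kappa=\s_3\s_4\cdots\s_{n-1}$, which is trivial for $n=3$, and
\[
\rho=\s_2^{-2}\,\s_1\,\kappa\,\s_2\inv .
\]
This word is $\s_1$-positive and has length $n+1$. Its permutation is a product of all adjacent transpositions, each taken once, so it is an $n$-cycle.

\begin{prop}\label{P:Forced}
Every chain from $\alpha$ to $\rho^n\alpha$ contains $\rho^i\alpha$ for $0\le i\le n$.
\end{prop}

\begin{proof}
The arcs $\rho^i\alpha$ increase with~$i$. As $\kappa$ commutes with~$\s_1$, we have $\rho\inv\alpha=\alpha^-$. Put $\nu=\s_2\s_1\inv\s_2\inv$, which equals $\s_1\inv\s_2\inv\s_1$. We find
\[
\s_1\inv\rho\,\s_1=\s_2\s_1^{-2}\s_2\inv\,\kappa\,\s_2\inv\s_1=\s_2\s_1\inv\,\nu\,\kappa\,\nu,
\]
and the last word is $\s_1$-negative. This gives $\rho\alpha^+<\alpha^+$, whence $\rho^k\alpha<\rho^k\alpha^+\le\alpha^+$ for all $k\ge0$.

Assume that the chain contains $\rho^{i-1}\alpha$ but not $\rho^i\alpha$, with $1\le i<n$. Then it has consecutive terms $\xi,\eta$ with $\rho^{i-1}\alpha\le\xi<\rho^i\alpha<\eta\le\rho^n\alpha$. The disjoint arcs $\rho^{-i}\xi$ and $\rho^{-i}\eta$ contradict Lemma~\ref{L:Skip}.
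\end{proof}

\section{The main results}\label{S:Main}

It remains to combine the results of the previous sections.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~1]
We use induction on~$n$, the case $n=2$ being obvious. Assume first that $\beta$ lies in~$H$. Erasing the first strand from a geodesic diagram shows that $\beta$, viewed as a braid on $n-1$ strands, has length at most $\lens\beta$. The induction hypothesis then applies.

Assume now that $\beta$ is not in~$H$. By Lemma~\ref{L:Trim}, it has a geodesic representative $u\,w\,v$ where $w$ is trimmed and $u,v$ contain no letter~$\s_1^{\pm1}$. By Propositions~\ref{P:Side} and~\ref{P:Alt}, the word $\widehat w$, hence also~$w$, is equivalent to a $\s_1$-consistent word~$W$ of length at most $(n/2+3)|w|$. The word $uWv$ represents~$\beta$ and has length at most $(n/2+3)\lens\beta$. It is $\s_1$-consistent, and it contains a letter $\s_1^{\pm1}$ because $\beta$ is not in~$H$. So it is $\s$-definite.
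\end{proof}

\begin{coro}
A braid of length~$\ell$, on any number of strands, has a $\s$-definite representative of length at most $\ell(\ell+15)/4$.
\end{coro}

\begin{proof}
As above, we may assume that the braid is not in~$H$. Let $m$ be the largest index in the trimmed word~$w$. Each smaller index occurs at least twice, so we have $2m-1\le\ell$. We repeat the previous proof, viewing $w$ as a word on $m+1\le(\ell+3)/2$ strands.
\end{proof}

The example of~\cite{DDRW} recalled in the introduction shows that no bound $o(\ell^2)$ is possible.

\subsection{The lower bound}

For a braid $\gamma$ and strands $s,s'$, let $\crs_{s,s'}(\gamma)$ be the number of crossings between $s$ and~$s'$, counted with signs. It does not depend on the word representing~$\gamma$.

\begin{proof}[Proof of Theorem~2]
Let $\Theta=(\s_2\cdots\s_{n-1})^{n-1}$ be the full twist of the strands $2,\dots,n$. We put
\[
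\beta_j=\Theta^j\rho^n\,\Theta^{-j}\qquad\text{and}\qquad M=n(n+1).
\]
Let $\lambda=\s_1\cdots\s_{n-1}\s_{n-1}\cdots\s_1$. The product $\lambda\Theta$ is the full twist of all strands, which is central. Hence we have $\beta_j=\lambda^{-j}\rho^n\lambda^j$, and $\lens{\beta_j}\le4(n-1)j+M$.

Let $W$ be a $\s$-definite representative of~$\beta_j$, with prefixes~$\gamma_t$. The word defining $\beta_j$ is $\s_1$-positive, so we have $\beta_j\alpha>\alpha$, and $W$ must be $\s_1$-positive too. As $\Theta$ fixes~$\alpha$, the arcs $\Theta^{-j}\gamma_t\alpha$ form a chain from $\alpha$ to~$\rho^n\alpha$. By Proposition~\ref{P:Forced}, for each $i$ with $0\le i\le n$, some prefix of~$W$ lies in the coset $\Theta^j\rho^iH$.

Fix two strands $s,s'$ in $\{2,\dots,n\}$. Choose $i$ with $0\le i<n$ such that $\rho^i$ brings $s$ to position~$1$, and let $\gamma_t$ lie in $\Theta^j\rho^iH$. The braid~$\Theta$ is pure, and a word in $\s_2^{\pm1},\dots,\s_{n-1}^{\pm1}$ does not involve the strand in position~$1$. We deduce
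\[
\crs_{s,s'}(\gamma_t)=2j+\crs_{s,s'}(\rho^i)\ge2j-M,
\qquad
\crs_{s,s'}(\beta_j)=\crs_{s,s'}(\rho^n)\le M.
\]
So $s$ and $s'$ cross at least $2j-M$ times in the prefix, and at least $2j-2M$ times in the rest of~$W$. Summing over the $\binom{n-1}2$ pairs gives the announced bound.
\end{proof}

Since the braids $\beta_j$ are arbitrarily long, the factor $n/2-1$ remains necessary even if an additive term depending on~$n$ is allowed.

Two questions are left open. The first is the exact value of~$C_n$ for $n\ge4$, which we have only confined to an interval of length~$4$. The second concerns running time. Our construction is effective, and it turns a word of length~$\ell$ into a $\s$-definite word of length at most $(n/2+3)\ell$. However, the proof of Proposition~\ref{P:Taut} gives only an exponential bound on the number of flips. We have not shown that such short words can be found in quadratic time, as the longer words of~\cite{F,FP} can.

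\end{document}
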